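\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of angle reduction]{A short proof of angle reduction
for the multivariable $H^\infty$ functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arrigoni and Le Merdy proved that if a commuting family of $R$-sectorial
operators on a Banach space has a bounded joint $H^\infty$ functional calculus
for some angles, then it has one for all angles larger than the $R$-types.
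First we give a short elementary proof of this theorem. It uses the dyadic
dilates of one explicit function, a change of variables and an average over
signs. Second we derive from the same computation their dilation theorem on
$K$-convex spaces, without square function estimates and without assuming
reflexivity.
\end{abstract}

\maketitle

\noindent
{\it Mathematics Subject Classification:} 47A60, 47A20, 47D03.

\section{Introduction}

The subject of this note is the range of angles for which a commuting family
$(A_1,\ldots,A_d)$ of sectorial operators has a bounded joint $H^\infty$
functional calculus. The joint calculus originates in Albrecht's thesis
\cite{Al} and was developed in \cite{FM,LLLM,KW,DV,AL1}. For $d=1$, Kalton and
Weis \cite[Proposition 5.1]{KW} showed that the angle of a bounded calculus can
be lowered to any value above the $R$-type. Arrigoni and Le Merdy
\cite[Theorem 3.1]{AL2} obtained the same conclusion for every $d$, on every
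Banach space. Their result is Theorem \ref{Main} below.

The proof in \cite{AL2} rests on a decomposition
$1=\sum_i\Delta_i\psi_i\widetilde\psi_i$ on a sector. To construct it, one
starts from the Franks--McIntosh expansion \cite{FM}, divides each term by an
auxiliary function with two-sided bounds, and applies inner--outer
factorization and the maximum principle. The operator estimate then uses the
stability of $R$-boundedness under integral means, and Rademacher estimates in
both $X$ and $X^*$.

Our proof needs none of these tools. The three factors can all be taken equal
to $\varphi(2^m\lambda)$, $m\in\Z$, where
\[
\varphi(\lambda)^3=\frac{1}{1+\lambda}-\frac{1}{1+2\lambda}.
\]
The decomposition of $1$ is then a telescoping sum. Since its terms are dilates
of each other, a change of variables puts all the Cauchy integrals involved
over a single finite measure, and the integrand is estimated directly from the
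definition of $R$-boundedness. Apart from the multiplicativity of the
functional calculus, the proof, given in Section \ref{Angle}, quotes no result
of operator theory. In particular it does not assume the case $d=1$. It also
avoids the kernels $A^sR(z,A)$, the regularization and the dense range
assumption on which the one-variable theory of \cite[Section 4]{KW} is built.

The individual devices are not new, and our contribution lies in the way they
are combined. The plan of using three factors is that of \cite{AL2}. The
unconditionality of dyadic dilates, the averaging identity (\ref{Average}) and
the idea of taking a root of a zero-free function come from \cite{KW}; see
Lemma 4.1 and the proofs of Theorems 3.3 and 4.4 there. Dyadic holomorphic
decompositions are a standard tool for sectorial operators, see e.g.\
\cite{KKW} and \cite[Chapter 10]{HNVW}. In the one-variable theory of square
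functions, Haak and Haase \cite{HH} also use explicit formulas where the
Franks--McIntosh expansion could be used.

In Section \ref{Dilation} we apply the same change of variables on the
imaginary axes. This gives a direct proof of the other principal result of
\cite{AL2}, the multivariable form of the dilation theorem of Fr\"ohlich and
Weis \cite{FW}. Section \ref{Angle} does not depend on that part.

\section{Preliminaries on functional calculus and $R$-boundedness}

Let $X$ be a complex Banach space. We write $(r_n)$ for a family of independent
random signs on a probability space $S$, and $\E$ for the expectation. A set
$\mathcal F\subset B(X)$ is $R$-bounded, with constant $C$, if
\[
\Bignorm{\sum_n r_nT_nx_n}_{L^2(S;X)}\leq C\,\Bignorm{\sum_n r_nx_n}_{L^2(S;X)}
\]
for all finite families $(T_n)$ in $\mathcal F$ and $(x_n)$ in $X$.

For $0<\alpha<\pi$, put
$\Sigma_\alpha=\{\lambda\neq0:|\arg\lambda|<\alpha\}$. Its boundary
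$\partial\Sigma_\alpha$ is oriented counterclockwise and taken without the
origin. A closed densely defined operator $B$ is sectorial of type
$\beta\in(0,\pi)$ if $\sigma(B)\subset\overline{\Sigma_\beta}$ and the set
$\{\lambda R(\lambda,B):\lambda\notin\overline{\Sigma_\alpha}\}$ is bounded for
each $\alpha\in(\beta,\pi)$, where $R(\lambda,B)=(\lambda-B)^{-1}$. If these
sets are $R$-bounded, $B$ is $R$-sectorial of $R$-type $\beta$. We make no
assumption on kernels or ranges.

From now on $\omega,\nu,\theta,\theta'$ denote elements of $(0,\pi)^d$, compared
coordinatewise. We set
\[
\Sigma_\theta=\prod_{k=1}^d\Sigma_{\theta_k},\qquad
\Gamma_\nu=\prod_{k=1}^d\partial\Sigma_{\nu_k},\qquad
\frac{dz}{z}=\prod_{k=1}^d\frac{dz_k}{z_k},
\]
and $2^nz=(2^{n_1}z_1,\ldots,2^{n_d}z_d)$ for $n\in\Z^d$, $z\in\C^d$. The algebra
$H_0^\infty(\Sigma_\theta)$ consists of the holomorphic functions on
$\Sigma_\theta$ such that $|f(z)|\leq C\prod_k\min(|z_k|,|z_k|^{-1})^s$ for some
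$C,s>0$. The supremum norm on $\Sigma_\theta$ is denoted by $\norm{f}_\theta$.

Let $A=(A_1,\ldots,A_d)$ be a family of sectorial operators of types
$\omega_1,\ldots,\omega_d$, with commuting resolvents. For $\omega<\nu<\theta$
and $f\in H_0^\infty(\Sigma_\theta)$, one defines
\begin{equation}\label{Def}
f(A)=\frac{1}{(2\pi i)^d}\int_{\Gamma_\nu}f(z)\rho(z)\,\frac{dz}{z},
\qquad\text{where}\quad \rho(z)=\prod_{k=1}^d z_kR(z_k,A_k).
\end{equation}
This operator does not depend on $\nu$, and $f\mapsto f(A)$ is an algebra
homomorphism \cite[Section 2]{AL1}.

The space $H^\infty_{0,1}(\Sigma_\theta)$ consists of the sums
$f=\sum_{\Lambda\subset\{1,\ldots,d\}}f_\Lambda$, where $f_\Lambda$ is an
$H_0^\infty$ function of the variables $(z_k)_{k\in\Lambda}$ and $f_\emptyset$
is a constant. One sets $f(A)=\sum_\Lambda f_\Lambda(A)$, where $f_\Lambda(A)$ is
given by (\ref{Def}) for the subfamily $(A_k)_{k\in\Lambda}$, and
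$f_\emptyset(A)=f_\emptyset I$. As in \cite{AL1}, let $p_kf$ be the limit of $f$
as $z_k\to0$. The map $p_k$ is a contraction which annihilates $f_\Lambda$ if
$k\in\Lambda$ and fixes it otherwise. Hence
\begin{equation}\label{Components}
f_\Lambda=\prod_{k\in\Lambda}(I-p_k)\prod_{k\notin\Lambda}p_k\,f
\qquad\text{and}\qquad
\norm{f_\Lambda}_\theta\leq2^{d}\norm{f}_\theta .
\end{equation}

\begin{definition}\label{Calculus}
The family $A$ admits an $H^\infty(\Sigma_\theta)$ joint functional calculus if
there is a constant $K$ such that $\norm{f(A)}\leq K\norm{f}_\theta$ for all
$f\in H^\infty_{0,1}(\Sigma_\theta)$. It admits an $H^\infty(\Sigma_\omega)$
joint functional calculus if this holds for all $\theta>\omega$ with the same
$K$.
\end{definition}

These are the definitions of \cite{AL2}. Both properties clearly pass to
subfamilies.

\section{Angle reduction}\label{Angle}

In this section we prove the following statement, which is
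\cite[Theorem 3.1]{AL2}.

\begin{theorem}\label{Main}
Let $A=(A_1,\ldots,A_d)$ be a commuting family of $R$-sectorial operators, of
$R$-types $\omega_1,\ldots,\omega_d$, on an arbitrary Banach space $X$. If $A$
admits an $H^\infty(\Sigma_\theta)$ joint functional calculus for one
$\theta>\omega$, then it admits an $H^\infty(\Sigma_{\theta'})$ joint
functional calculus for every $\theta'>\omega$.
\end{theorem}

Using principal branches on $\C\setminus(-\infty,0]$, define
\[
\varphi(\lambda)=\lambda^{1/3}(1+\lambda)^{-1/3}(1+2\lambda)^{-1/3},
\qquad
\varphi_n(z)=\prod_{k=1}^d\varphi(2^{n_k}z_k)\quad(n\in\Z^d).
\]
Let $I_N=\{-N,\ldots,N\}^d$.

\begin{lemma}\label{Partition}
For every $\theta\in(0,\pi)^d$, the functions $\varphi_n$ belong to
$H_0^\infty(\Sigma_\theta)$ and
\[
C_\theta:=\sup_{z\in\Sigma_\theta}\sum_{n\in\Z^d}|\varphi_n(z)|<\infty .
\]
Moreover $\sum_{n\in I_N}\varphi_n^3\to1$ pointwise and boundedly on
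$\Sigma_\theta$.
\end{lemma}

\begin{proof}
All the sums factor, so it suffices to treat one variable. On $\Sigma_\alpha$ we
have $|1+\lambda|\geq(1+|\lambda|)\cos\frac\alpha2$, and likewise with
$2\lambda$ in place of $\lambda$. Thus
\[
|\varphi(\lambda)|\leq\bigl(\cos\tfrac\alpha2\bigr)^{-2/3}
\min(|\lambda|,|\lambda|^{-1})^{1/3}.
\]
So $\varphi\in H_0^\infty(\Sigma_\alpha)$, and $\sum_m|\varphi(2^m\lambda)|$ is
dominated by two geometric series, uniformly on $\Sigma_\alpha$. Finally
$\varphi(\lambda)^3=(1+\lambda)^{-1}-(1+2\lambda)^{-1}$, whence
\[
\sum_{m=-N}^N\varphi(2^m\lambda)^3
=\frac{1}{1+2^{-N}\lambda}-\frac{1}{1+2^{N+1}\lambda}\longrightarrow1
\]
boundedly on $\Sigma_\alpha$.
\end{proof}

We record two immediate consequences, valid for any commuting sectorial family
$A$ of type $\omega$. First, if $A$ admits an $H^\infty(\Sigma_\theta)$ joint
functional calculus with constant $K$, then with $M=KC_\theta$ we have
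\begin{equation}\label{Unconditional}
\Bignorm{\sum_na_n\varphi_n(A)}\leq M\max_n|a_n|
\end{equation}
for every finitely supported scalar family $(a_n)$. Second, let
$\omega<\nu<\theta'$ and consider on $\Gamma_\nu$ the finite complex measure
\[
d\mu(z)=(2\pi i)^{-d}\,\varphi_0(z)\,\frac{dz}{z}.
\]
The substitution $z\mapsto2^{-n}z$ preserves $\Gamma_\nu$ and $dz/z$. Making it
in (\ref{Def}) gives, for every bounded holomorphic $f$ on $\Sigma_{\theta'}$,
\begin{equation}\label{Rescale}
(f\varphi_n)(A)=\int_{\Gamma_\nu}f(2^{-n}z)\,\rho(2^{-n}z)\,d\mu(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix $\nu$ with $\omega<\nu<\theta'$. Each of the sets
$\{\lambda R(\lambda,A_k):\lambda\in\partial\Sigma_{\nu_k}\}$ is $R$-bounded.
Applying the definition $d$ times, we see that $\{\rho(z):z\in\Gamma_\nu\}$ is
$R$-bounded, with constant $L$ say.

Let $f\in H_0^\infty(\Sigma_{\theta'})$. By Lemma \ref{Partition} and dominated
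convergence in (\ref{Def}), $f(A)$ is the norm limit of
$\sum_{n\in I_N}(f\varphi_n^3)(A)$. Since
$(f\varphi_n^3)(A)=\varphi_n(A)\,(f\varphi_n)(A)\,\varphi_n(A)$, formula
(\ref{Rescale}) yields
\[
f(A)=\lim_{N\to\infty}\int_{\Gamma_\nu}W_N(z)\,d\mu(z),\qquad
W_N(z)=\sum_{n\in I_N}f(2^{-n}z)\,\varphi_n(A)\rho(2^{-n}z)\varphi_n(A).
\]
Fix $z\in\Gamma_\nu$ and $x\in X$. As $\E(r_nr_m)=\delta_{nm}$, we have
\begin{equation}\label{Average}
W_N(z)x=\E\biggl[\Bigl(\sum_{n\in I_N}r_nf(2^{-n}z)\varphi_n(A)\Bigr)
\Bigl(\sum_{m\in I_N}r_m\,\rho(2^{-m}z)\varphi_m(A)x\Bigr)\biggr].
\end{equation}
By (\ref{Unconditional}), the first factor is an operator of norm at most
$M\norm{f}_{\theta'}$, whatever the signs. By $R$-boundedness and
(\ref{Unconditional}) again, the norm of the second factor in $L^2(S;X)$ is at
most
\[
L\,\Bignorm{\sum_{m\in I_N}r_m\varphi_m(A)x}_{L^2(S;X)}\leq LM\norm{x}.
\]
Thus $\norm{W_N(z)}\leq LM^2\norm{f}_{\theta'}$, and integration gives
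\[
\norm{f(A)}\leq|\mu|(\Gamma_\nu)\,LM^2\,\norm{f}_{\theta'}.
\]

Every nonempty subfamily of $A$ satisfies the hypotheses, and hence an estimate
of this form. By (\ref{Components}), summing over $\Lambda$ proves the
required bound on $H^\infty_{0,1}(\Sigma_{\theta'})$.
\end{proof}

\begin{remark}
The angle improves because the given calculus is never applied to $f$. It is
applied only to linear combinations of the $\varphi_n$, which are holomorphic
on every product of sectors. The function $f$ merely supplies the coefficients.
\end{remark}

\section{Dilation on $K$-convex spaces}\label{Dilation}

We begin by listing the classical facts used in this section. Let
$\mathrm{Rad}(X)$ be the closed span in $L^2(S;X)$ of the functions $r_nx$, for
$n\in\Z^d$ and $x\in X$.

\begin{itemize}
\item[(F1)] If $X$ is $K$-convex, then $\mathrm{Rad}(X)$ is complemented in
$L^2(S;X)$ and $X$ does not contain $c_0$. (The Rademacher and Gaussian
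definitions of $K$-convexity are equivalent.) See \cite[Section 7.4]{HNVW}.
\item[(F2)] If $X$ does not contain $c_0$ and all finite sums $\sum\pm x_n$ of a
countable family in $X$ are bounded by a fixed constant, then $\sum\pm x_n$
converges unconditionally, uniformly in the signs \cite{BP}.
\item[(F3)] Multiplying the terms of $\sum r_nx_n$ by complex numbers of
modulus at most $1$ increases its $L^2(S;X)$ norm by a factor of at most $2$
\cite[Section 6.1]{HNVW}.
\item[(F4)] Let $B$ be sectorial of type less than $\alpha<\frac\pi2$ and let
$h\in H_0^\infty(\Sigma_\alpha)$. For $t\geq0$ and
$\zeta\notin\overline{\Sigma_\alpha}$, the functions $e^{-t\lambda}h(\lambda)$
and $(\zeta-\lambda)^{-1}h(\lambda)$ applied to $B$ give $e^{-tB}h(B)$ and
$R(\zeta,B)h(B)$. Also $\varphi(sB)^3=(I+sB)^{-1}-(I+2sB)^{-1}$ for $s>0$. See
\cite[Chapters 2 and 3]{Ha}.
\end{itemize}

For reflexive $X$, the next theorem is \cite[Theorem 5.3]{AL2}. As in
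\cite{FW,AL2}, the groups act on a complemented space of random sums. Here they
are diagonal multiplication groups, read off from (\ref{Rescale}).

\begin{theorem}\label{Dil}
Let $X$ be $K$-convex and let $(T^k_t)_{t\geq0}$, $k=1,\ldots,d$, be commuting
bounded analytic semigroups on $X$, with negative generators $A_k$. Suppose that
$A$ admits an $H^\infty(\Sigma_\theta)$ joint functional calculus with all
$\theta_k<\frac\pi2$. Then there are a measure space $\Omega$, bounded operators
$J\colon X\to L^2(\Omega;X)$ and $Q\colon L^2(\Omega;X)\to X$, and commuting
bounded $C_0$-groups $(U^k_t)_{t\in\R}$ on $L^2(\Omega;X)$ such that:
\begin{itemize}
\item[(a)] the family $B=(B_1,\ldots,B_d)$ of their negative generators admits
an $H^\infty(\Sigma_{\pi/2}\times\cdots\times\Sigma_{\pi/2})$ joint functional
calculus;
\item[(b)] $T^1_{t_1}\cdots T^d_{t_d}=QU^1_{t_1}\cdots U^d_{t_d}J$ for all
$t_1,\ldots,t_d\geq0$.
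\end{itemize}
\end{theorem}

\begin{proof}
Enlarging $\theta$ slightly, we may suppose that each $A_k$ has type less than
$\theta_k$. Write $T_t=\prod_kT^k_{t_k}$, $U_t=\prod_kU^k_{t_k}$ and
$e_t(z)=\exp(-\sum_kt_kz_k)$.

\smallskip
\emph{The kernels.} By Lemma \ref{Partition} and the calculus of $A_k$, the
finite sums $\sum_m\pm\varphi(2^mA_k)^3$ are uniformly bounded. By (F2), the
telescoping series $\sum_{m\geq0}\varphi(2^mA_k)^3$ converges strongly. Hence
$(I+2^NA_k)^{-1}$ has a strong limit $P_k$ as $N\to\infty$. The $P_k$ commute
with each other and with the semigroups. Since
$\norm{A_k(I+2^NA_k)^{-1}}=O(2^{-N})$ and $A_k$ is closed, we have $A_kP_k=0$,
and so $T^k_sP_k=P_k$ for $s\geq0$. Since $A_k$ is densely defined,
$(I+2^{-N}A_k)^{-1}\to I$ strongly. Therefore
\begin{equation}\label{Limit}
\sum_{n\in I_N}\varphi_n(A)^3\longrightarrow\prod_{k=1}^d(I-P_k)
\qquad\text{strongly.}
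\end{equation}
We first construct a dilation of $T_t\prod_k(I-P_k)$.

\smallskip
\emph{The groups.} Let $\Gamma=(i\R\setminus\{0\})^d$ and $\mu$ be the contour
and the measure of Section \ref{Angle} for $\nu=(\frac\pi2,\ldots,\frac\pi2)$.
We equip $\Gamma$ with $|\mu|$ and put $Y=L^2(\Gamma\times S;X)$. By (F1),
$Y=Y_1\oplus Y_0$, where $Y_1=L^2(\Gamma;\mathrm{Rad}(X))$ and $Y_0$ is a closed
subspace. The finite sums $\sum r_ny_n$, with $y_n\in L^2(\Gamma;X)$, are dense
in $Y_1$. For a bounded continuous function $b$ on $\Gamma$, set
\[
D_b\Bigl(\sum_nr_ny_n\Bigr)(z)=\sum_nr_n\,b(2^{-n}z)\,y_n(z).
\]
By (F3), $D_b$ extends to $Y_1$ with norm at most $2\sup|b|$. Let $U^k_s$ be
$D_b$ with $b(z)=e^{-sz_k}$ on $Y_1$, and the identity on $Y_0$. These are
commuting bounded groups. They are strongly continuous, by dominated
convergence on finite sums.

Let $f\in H^\infty_{0,1}(\Sigma_{\theta'})$ with all $\theta'_k>\frac\pi2$. On
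the subspace $r_nL^2(\Gamma;X)$, the operator $B_k$ is multiplication by
$2^{-n_k}z_k$. By Cauchy's formula, $f(B)$ is there multiplication by
$f(2^{-n}z)$. Hence $f(B)=D_f$ on $Y_1$. For $Y_0$ we use a general
observation: if $B_k=0$ for all $k$ outside a set $\Lambda$, then
\begin{equation}\label{Zero}
f(B)=\Bigl(\prod_{k\notin\Lambda}p_kf\Bigr)\bigl((B_k)_{k\in\Lambda}\bigr).
\end{equation}
Indeed, the integral of $h(\lambda)\,d\lambda/\lambda$ over the boundary of a
sector vanishes when $h$ is of class $H_0^\infty$ on a larger sector. Taking
$\Lambda=\emptyset$, we get $f(B)=f_\emptyset I$ on $Y_0$. Thus (a) holds on $Y$.

\smallskip
\emph{The maps $J$ and $Q$.} For $\zeta\in\Gamma$ and $w\in\Sigma_\theta$ we have
$|\zeta_k/(\zeta_k-w_k)|\leq1/\cos\theta_k$. So (F4), Lemma \ref{Partition} and
the joint calculus give
\[
\Bignorm{\sum_n\pm\,\rho(2^{-n}z)\varphi_n(A)}
\leq\frac{M}{\cos\theta_1\cdots\cos\theta_d},\qquad z\in\Gamma,
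\]
for all finite sums. By (F2) and dominated convergence, the limit
\[
(Jx)(z)=\lim_{N\to\infty}\sum_{n\in I_N}r_n\,\rho(2^{-n}z)\varphi_n(A)x
\]
exists in $Y_1$ and defines a bounded operator $J\colon X\to Y$. Similarly, by
(\ref{Unconditional}) and (F2), the series $G=\sum_nr_n\varphi_n(A)$ converges
strongly at each point of $S$, and $\norm{G}\leq M$. Hence
\[
Qy=\int_\Gamma\E\bigl[G\,y(z)\bigr]\,d\mu(z)
\]
defines a bounded operator $Q\colon Y\to X$. For $y\in L^2(\Gamma;X)$ it
satisfies $Q(r_ny)=\varphi_n(A)\int_\Gamma y\,d\mu$.

Let $t\in[0,\infty)^d$. Apply (\ref{Rescale}) to $e_t$, with
$\theta_k<\nu_k<\frac\pi2$, and let each $\nu_k$ increase to $\frac\pi2$. Since
$|e_t|\leq1$ on these contours and $\rho$ is uniformly bounded on them,
dominated convergence and (F4) give
\[
T_t\varphi_n(A)=\int_\Gamma e_t(2^{-n}z)\rho(2^{-n}z)\,d\mu(z).
\]
Together with (\ref{Limit}), this shows that
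\begin{align*}
QU_tJx&=\lim_N\sum_{n\in I_N}\varphi_n(A)
\int_\Gamma e_t(2^{-n}z)\rho(2^{-n}z)\varphi_n(A)x\,d\mu(z)\\
&=\lim_N\,T_t\sum_{n\in I_N}\varphi_n(A)^3x
\;=\;T_t\prod_{k=1}^d(I-P_k)x .
\end{align*}

\smallskip
\emph{Conclusion.} Since $T^k_s=T^k_s(I-P_k)+P_k$, we have
\[
T_t=\sum_{\Lambda\subset\{1,\ldots,d\}}\
\prod_{k\in\Lambda}T^k_{t_k}(I-P_k)\prod_{k\notin\Lambda}P_k .
\]
For $\Lambda\neq\emptyset$, the construction above, applied to
$(A_k)_{k\in\Lambda}$, provides a space $L^2(\Omega_\Lambda;X)$, maps
$J_\Lambda,Q_\Lambda$, and groups indexed by $k\in\Lambda$. For
$\Lambda=\emptyset$, let $\Omega_\Lambda$ be a point and $J_\Lambda=Q_\Lambda=I$.
In each case take the trivial group for $k\notin\Lambda$. By (\ref{Zero}),
property (a) holds on every $L^2(\Omega_\Lambda;X)$.

Now let $\Omega$ be the disjoint union of the $\Omega_\Lambda$, let the groups
act diagonally on $L^2(\Omega;X)$, and redefine $J$ and $Q$ by
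\[
Jx=\Bigl(J_\Lambda\prod_{k\notin\Lambda}P_kx\Bigr)_\Lambda,\qquad
Q\bigl((y_\Lambda)_\Lambda\bigr)=\sum_\Lambda Q_\Lambda y_\Lambda .
\]
Then (a) and (b) hold.
\end{proof}

\end{document}
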